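\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wid}{\mathrm{wid}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\topic}[1]{\vspace{0.2cm}\noindent{\bf #1}}

\title{Fractional-Power Kernels and Shell Fitting for Stochastic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernels for fractional powers of linear functions are the standard tool for fitting spheres and cylinders to point sets. Huang, Li, Phillips and Wang extended them to stochastic points, and obtained fast approximation schemes for the spherical and cylindrical shells of minimum expected width. Both results assume that every point appears with probability at least a constant $\beta$. We determine what happens without this assumption, in the existential and the locational uncertainty models. For kernels it cannot be dropped: for fixed dimension, accuracy and root $r\ge2$, the worst-case size is $\Theta(\min\{N,\log(2/\beta)\})$, where $N$ is the input size. The lower bound allows arbitrary new points with arbitrary correlations. For shell fitting it can be dropped: we give a deterministic $(1+\e)$-approximation in $N\log^{O(1)}N$ time for arbitrary probabilities, for shells around flats of any dimension.
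\end{abstract}

\section{Introduction}

Measured points often come with a confidence value, or with several possible positions. A shape fitted to such data should do well in expectation, and an unlikely point can still matter if it lies far from the others. For certain points, many fitting problems are solved by first computing a small \emph{kernel} \cite{AHV04}. In this paper we study kernels for uncertain points, and their main application, the fitting of thin shells. We begin with the models and then state the two problems.

\topic{Stochastic Geometry Models:} The input consists of independent random \emph{nodes} in $\R^d$, of one of two kinds.
\begin{enumerate}
\item Existential uncertainty model: a node has a fixed location, and it is present with a given probability.
\item Locational uncertainty model: a node is always present, and its location is drawn from a given finite distribution. We assume that there are at least two nodes, since all widths vanish otherwise.
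\end{enumerate}
A \emph{point} is a node together with one of its possible locations. We write $P$ for the set of points, $N=|P|$, and $X\subseteq P$ for the random realization. Let $\mu_p=\Pr[p\in X]>0$ and $\beta=\min_p\mu_p$.

\topic{Stochastic Shell Fitting:} The thinnest shell around a flat that contains a point set is bounded by the nearest and the farthest point. We choose the flat before seeing the realization.

\begin{definition}\label{def:shell}
Let $0\le j<d$. The \emph{stochastic $j$-shell problem} asks for a $j$-dimensional affine subspace $\Phi\subset\R^d$ that minimizes
\[
\E\Bigl[\max_{p\in X}\dist(p,\Phi)-\min_{p\in X}\dist(p,\Phi)\Bigr],
\]
where the empty set has width $0$. The cases $j=0$ and $j=1$ are the spherical shell (the annulus, if $d=2$) and the cylindrical shell.
\end{definition}

\topic{Fractional-Power Kernels:} After a standard lifting, a distance to a flat becomes the square root of a linear function. This leads to the following notion from \cite{HLPW16}. Fix an integer $r\ge1$ and let $P^\star=\{x:\ip xp\ge0\text{ for all }p\in P\}$. For $x\in P^\star$ put
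\[
T_x(S)=\max_{p\in S}\ip xp^{1/r}-\min_{p\in S}\ip xp^{1/r},\qquad T_x(\emptyset)=0,\qquad f(x)=\E\,T_x(X).
\]

\begin{definition}\label{def:kernel}
An \emph{$(\e,r)$-kernel} of the instance is a random subset $Y$ of a finite set in $\R^d$ such that, for every $x\in P^\star$, the value $\E\,T_x(Y)$ is defined and lies in $[(1-\e)f(x),(1+\e)f(x)]$. Its \emph{size} is the number of distinct points that can appear in $Y$.
\end{definition}

\subsection{Previous Results and Our Contributions}

Throughout, $d$ and $r$ are constants. Running times are for fixed $\e$, on a real RAM that can compute with roots of polynomials of constant degree.

\topic{Fractional-Power Kernels:} Certain points have $(\e,r)$-kernels of size independent of $N$ \cite{AHV04}. Huang, Li, Phillips and Wang \cite{HLPW16} proved the same for stochastic points when $r=1$. For $r\ge2$ they obtained size $\widetilde O(\e^{-(rd-r+2)})$, but only in the existential model and only when $\beta$ is a constant. They call the latter condition the \emph{$\beta$-assumption}. We give a construction for both models in which the dependence on $\beta$ is logarithmic.

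\begin{theorem}\label{thm:upper}
In either model there is an $(\e,r)$-kernel of size $O(\e^{-rd}\log(2/\beta))$ that uses only input points. It can be computed deterministically in $O(N\log N)$ time. In the existential model its points are independent. In the locational model it is given by a list of outcomes of total length $\e^{-O(1)}+O(\e^{-rd}\log(2/\beta))$.
\end{theorem}

The logarithm is necessary. In particular, without the $\beta$-assumption there is no kernel of sublinear size.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $r\ge2$. In either model, for every $L$ there is an instance with $N=O(L)$ and $\beta=2^{-\Theta(L)}$ for which every $(1/2,r)$-kernel has size $\Omega(L)$.
\end{theorem}

So for fixed $\e\le1/2$ and $r\ge 2$ the worst-case size is $\Theta(\min\{N,\log(2/\beta)\})$. We have not tried to optimize the dependence on $\e$.

\topic{Stochastic Shell Fitting:} Under the $\beta$-assumption, the kernels of \cite{HLPW16} give linear-time approximation schemes for the enclosing cylinder, the spherical shell and the cylindrical shell. Huang and Li \cite{HL17} removed the assumption for the enclosing cylinder, and more generally for the expected maximum distance to a flat. Their objective does not subtract the minimum distance. For shells, a brute-force search over an arrangement in parameter space takes polynomial time with an exponent depending on $d$. To our knowledge, no near-linear scheme was known without the assumption. Although Theorem~\ref{thm:lower} rules out the usual route to one, such a scheme exists.

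\begin{theorem}\label{thm:shell}
In either model, with arbitrary probabilities, a $(1+\e)$-approximate solution of the stochastic $j$-shell problem can be computed deterministically in $N\log^{O(1)}N$ time.
\end{theorem}

The optimum is an infimum, since the flat may move to infinity. Here and below we exclude the case that the infimum is $0$ and is not attained, in which no multiplicative approximation exists.

\topic{Our techniques:} We peel the input into \emph{layers}, from the center outwards. Each layer takes more than half of the remaining probability mass. In every direction, its extent is within a constant factor of the distance between two quantiles. Peeling with small kernels has been used for outliers \cite{AHY08} and for sensitivity bounds \cite{VX12}. We round each layer to a grid of its own and keep the exact probabilities of the occupied cells, a device that Huang and Li \cite{HL17} use for stochastic $k$-center. Only $O(\log(2/\beta))$ grids are needed. The outer layers are so unlikely that their contributions add up, as in \cite{MSF14,HL17}. For shells we must also show that these contributions can be measured from one fixed input point $o$.

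An outer point $p$ then contributes a multiple of $|\ip xp^{1/r}-\ip xo^{1/r}|$. This expression has two regimes. It is nearly linear in $p-o$ when the two values are close, and nearly $\ip xp^{1/r}$ when the first is much larger. The Huber loss behaves similarly \cite{CW15}. Different queries place the change of regime at different layers, which gives the lower bound. However, for any one query only a constant number of consecutive layers lie between the regimes. The algorithm tries every position of this window. The layers on either side form homogeneous sums, and these can be compressed whatever the weights are.

\subsection{Other Related Work}

Linear-time schemes for shells of certain points are due to Agarwal, Har-Peled and Varadarajan \cite{AHV04}, and were made faster by Chan \cite{Chan06}. Har-Peled \cite{HP06} gave near-linear schemes for fitting circles, spheres and cylinders under the sum of distances. Munteanu, Sohler and Feldman \cite{MSF14} treated the smallest enclosing ball of stochastic points. Clustering of uncertain data was studied in \cite{CM08,GM09}, and spanning trees of stochastic points in \cite{KCS11}.

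\section{Preliminaries}\label{sec:pre}

The letter $C$ denotes a constant that depends only on $d$ and $r$ and may change from line to line. We assume that $\e$ is small and prove error bounds $C\e$; rescaling $\e$ gives the theorems.

Call $x$ \emph{admissible} for a set $S$ if $r=1$ or $x\in S^\star$. When $x$ is understood we write $\varphi(p)=\ip xp^{1/r}$ and $T=T_x$. Factoring a difference of $r$-th powers gives, for $0\le a\le b$ and $b>0$,
\begin{equation}\label{eq:root}
\frac{b-a}{r\,b^{1-1/r}}\ \le\ b^{1/r}-a^{1/r}\ \le\ \frac{b-a}{b^{1-1/r}}.
\end{equation}

\paragraph{Grids and layers.} The next two lemmas are proved in Appendix~\ref{app:layers}. The first is a variant of the grid construction of \cite{AHV04}.

\begin{lemma}\label{lm:grid}
Given a finite set $S$, we can compute in $O(|S|)$ time a map $\sigma:S\to S$ with $O(\e^{-rd})$ distinct values such that $|\varphi(p)-\varphi(\sigma(p))|\le\e\,T(S)$ for all $p\in S$ and all admissible $x$.
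\end{lemma}

For a set $P$ with positive weights $\mu$, let $\mu_<(t)$ and $\mu_>(t)$ be the total weights of the points with $\varphi(p)<t$ and $\varphi(p)>t$. For $\theta\in(0,\infty]$ define
\[
I_\theta=\int_{\R}\min\{\theta,\ \mu_<(t),\ \mu_>(t)\}\,dt .
\]
In such integrals we ignore the finitely many $t$ that are values of $\varphi$.

\begin{lemma}[layers]\label{lm:layers}
A weighted set of $N$ points can be partitioned in $O(N\log N)$ time into layers $P_1,P_2,\dots$ such that, with $M_j=\sum_{i\ge j}\mu(P_i)$, the following hold for every $j$.
\begin{enumerate}[(a)]
\item $\mu(P_j)>M_j/2$, and hence $M_{j+1}<M_j/2$.
\item For every admissible $x$ there is an interval of length at least $T(P_j)/C$ on which both $\mu_<$ and $\mu_>$ are at least $M_j/C$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:layers}
For every admissible $x$ and every $\theta$:
\begin{enumerate}[(i)]
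\item $\sum_{j:M_j\le\theta}M_j\,T(P_j)\le C I_\theta$;
\item $\min\{\theta,M_j\}\,|\varphi(p)-\varphi(o)|\le C I_\theta$ for all $o\in P_1$ and $p\in P_j$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Fix $t$ and consider the layers with $M_j\le\theta$ whose interval in (b) contains $t$. By (a), the sum of their values $M_j$ is at most twice the largest one. So it is at most $C\min\{\theta,\mu_<(t),\mu_>(t)\}$. Integrate over $t$.

(ii) By (b), $\min\{\theta,M_j\}$ times either $T(P_j)$ or $T(P_1)$ is at most $CI_\theta$. There may also be a gap between the ranges of $\varphi$ on $P_1$ and on $P_j$. On this gap $\mu_<$ and $\mu_>$ exceed $M_j/2$ by (a), so its length obeys the same bound.
\end{proof}

\paragraph{Compressing homogeneous sums.} With unit weights there are only logarithmically many layers. This gives a simple deterministic coreset.

\begin{corollary}\label{cor:sums}
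Given $n\ge2$ vectors $b_1,\dots,b_n$, we can choose and reweight $O(\log n)$ of them, in $O(n\log n)$ time, so that $\sum_i|\varphi(b_i)|$ is preserved within a factor $1\pm\e$ for all admissible $x$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lm:layers} with unit weights, and then Lemma~\ref{lm:grid} to each layer. Weight each representative by the number of vectors mapped to it. By Corollary~\ref{cor:layers}(i), the error is at most $\e\sum_jM_jT(P_j)\le C\e I_\infty$. Finally, $I_\infty\le\int_{-\infty}^0\mu_<+\int_0^\infty\mu_>=\sum_i|\varphi(b_i)|$.
\end{proof}

\section{Fractional-Power Kernels}\label{sec:kernel}

From now on $\mu$ consists of the probabilities of the points, and $x\in P^\star$. Put $I=I_1$ and $m=\min\{1,\mu(P)\}$. Say that a set \emph{splits} at $t$ if it has points with $\varphi<t$ and points with $\varphi>t$. Then $f(x)=\int\Pr[X\text{ splits at }t]\,dt$. By independence of the nodes, for every $p\in P$ and $B\subseteq P$,
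\begin{equation}\label{eq:pair}
\Pr[p\in X\text{ and }X\text{ meets }B\setminus\{p\}]\le\mu_p\min\{1,\mu(B)\}.
\end{equation}
We charge all errors to the following lower bound.

\begin{lemma}\label{lm:lowerf}
In both models, $f(x)\ge mI/8$.
\end{lemma}

\begin{proof}
Fix $t$, and assume by symmetry that $\mu_>(t)\le\mu_<(t)$. We use that a set of mass $y$ meets $X$ with probability at least $1-e^{-y}\ge\min\{1,y\}/2$.

In the existential model the two sides of $t$ are independent, and $\mu_<(t)\ge\mu(P)/2$. So $X$ splits with probability at least $(m/4)\cdot\min\{1,\mu_>(t)\}/2$.

In the locational model $m=1$. Take the node that is least likely to lie above $t$. It lies below $t$ with probability at least $1/2$, and the other nodes carry at least half of $\mu_>(t)$. So $X$ splits with probability at least $\min\{1,\mu_>(t)\}/8$.
\end{proof}

\subsection{Upper bound}

\topic{Step 1: Rounding the layers}

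Compute the layers of $(P,\mu)$. Let $H$ be the union of the layers with $M_j>1$. Apply Lemma~\ref{lm:grid} to $H$, and separately to each other layer. This defines a map $\sigma:P\to P$. The other layers satisfy $\beta\le M_j\le1$, so there are at most $\log_2(2/\beta)$ of them. Hence $\sigma$ has $O(\e^{-rd}\log(2/\beta))$ values.

\begin{lemma}\label{lm:snap}
For every $B\subseteq P$, we have $\E\,|T(X\cap B)-T(\sigma(X\cap B))|\le C\e f(x)$.
\end{lemma}

\begin{proof}
The difference is zero if $|X|\le1$. Otherwise it is at most $2\max_{p\in X}|\varphi(p)-\varphi(\sigma(p))|$. By Lemma~\ref{lm:grid} and \eqref{eq:pair}, its expectation is at most
\[
2\e\,T(H)+2\e\,m\sum_{j:M_j\le1}\mu(P_j)\,T(P_j).
\]
The sum is at most $CI$ by Corollary~\ref{cor:layers}(i). If $H$ is nonempty, then $m=1$, and $T(H)\le CI$ by Corollary~\ref{cor:layers}(ii). Lemma~\ref{lm:lowerf} finishes the proof.
\end{proof}

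Taking $B=P$ shows that $\sigma(X)$ is a kernel. In the existential model its points are independent, and a representative $v$ appears with probability $1-\prod_{\sigma(p)=v}(1-\mu_p)$. This proves Theorem~\ref{thm:upper} for that model. In the locational model the distribution of $\sigma(X)$ still depends on all the nodes. The next step gives a short description in both models, which we also need in Section~\ref{sec:shell}.

\topic{Step 2: Separating the unlikely points}

The \emph{core} is the union of the layers with $M_j>\e m$. It contains $P_1$. The remaining points form the \emph{tail} $Z$, and $\mu(Z)\le\e m$. Let $X_0=X\setminus Z$ and $q=\Pr[X_0\ne\emptyset]$, so that $0<q\le m$. Fix any point $o\in P_1$.

\begin{lemma}\label{lm:tail}
For every $x\in P^\star$,
\[
\Bigl|\,f(x)-\E\,T(X_0)-q\sum_{p\in Z}\mu_p\,|\varphi(p)-\varphi(o)|\,\Bigr|\le C\e f(x).
\]
\end{lemma}

\begin{proof}
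Let $E_t$ be the event that $X$ splits at $t$ and $X_0$ does not. Let $z(t)$ be the mass of the points $p\in Z$ for which $t$ lies between $\varphi(o)$ and $\varphi(p)$. The left side is at most $\int|\Pr[E_t]-qz(t)|\,dt$.

First let $t$ lie within the range of $\varphi$ on $P_1$. The event $E_t$ needs a tail point and one more point, so $\Pr[E_t]\le\e m^2$ by \eqref{eq:pair}. Also $qz(t)\le\e m^2$. By Corollary~\ref{cor:layers}(ii) this range has length at most $CI/m$, so it contributes at most $C\e mI$.

Now let $t$ lie above the range; the case below it is symmetric. Since $\mu(P_1)>\mu(P)/2$, the integrand of $I$ at $t$ equals $a=\min\{1,\mu_>(t)\}$. Moreover, $z(t)$ is the tail mass above $t$, so $z(t)\le a$. Define two random counts:
\begin{align*}
U&=\mathbf 1[X_0\ne\emptyset]\cdot\bigl|\{p\in X\cap Z:\varphi(p)>t\}\bigr|,\\
U'&=\bigl|\{p\in X\cap Z:\text{ some other point of $X$ lies above }t\}\bigr|.
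\end{align*}
We claim that $|\mathbf 1[E_t]-U|\le U'$. If $U'\ge1$, both $\mathbf 1[E_t]$ and $U$ lie in $[0,U']$, because whenever two or more tail points are above $t$, all of them are counted by $U'$. Suppose that $U'=0$. If $X$ has no tail point, or no point above $t$, both quantities are zero. Otherwise $X$ has exactly one tail point, and it is the only point above $t$. Then both quantities equal $\mathbf 1[X_0\neq\emptyset]$. This proves the claim.

By \eqref{eq:pair}, $\E U'\le\e m a$. For $p\in Z$, the probability $\Pr[X_0\ne\emptyset\mid p\in X]$ equals $q$ in the existential model. In the locational model $m=1$, and both this probability and $q$ lie in $[1-\e,1]$: there is a second node, and it falls in the tail with probability at most $\e$. So $|\E U-qz(t)|\le\e m a$ in both models. Hence $|\Pr[E_t]-qz(t)|\le2\e ma$.

The whole integral is therefore at most $C\e mI$, and Lemma~\ref{lm:lowerf} applies.
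\end{proof}

Number the tail layers $1,\dots,L$ in order, where $L\le\min\{N,\log_2(2/\beta)\}$. Let $Q_j$ be the set of representatives of the $j$-th tail layer, and give $p\in Q_j$ the weight $w_p=q\,\mu(\sigma^{-1}(p))$. Let $V_j$ be the total weight of $Q_j\cup\dots\cup Q_L$. Define
\[
f_0(x)=\E\,T(\sigma(X_0)),\qquad
F(x)=f_0(x)+\sum_{j=1}^L\sum_{p\in Q_j}w_p\,|\varphi(p)-\varphi(o)| .
\]

\begin{lemma}[main lemma]\label{lm:main}
The function $F$ can be computed in $O(N\log N)$ time. We have $|Q_j|=O(\e^{-rd})$ and $V_{j+1}<V_j/2$, and $f_0$ involves $G=O(\e^{-rd}\log(1/\e))$ points. For all $x\in P^\star$ we have $|F(x)-f(x)|\le C\e f(x)$, and
\begin{equation}\label{eq:star}
V_j\,|\varphi(p)-\varphi(o)|\le C\,F(x)\qquad\text{for all }p\in Q_j .
\end{equation}
\end{lemma}

\begin{proof}
The core consists of $H$ and $O(\log(1/\e))$ other layers, which gives the bound on $G$. The distribution of $\sigma(X_0)$ is computed in $O(N)$ time by adding one node at a time and maintaining the probabilities of all $2^G$ subsets. It also determines $q$.

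For the error, combine Lemma~\ref{lm:tail} with Lemma~\ref{lm:snap} applied to the core. Rounding the tail changes the sum by at most $q\e\sum_{j:M_j\le1}M_jT(P_j)\le C\e mI\le C\e f(x)$.

Finally, $V_j$ is $q$ times the value $M_i\le 1$ of the corresponding layer $P_i$. So $V_{j+1}<V_j/2$. By Corollary~\ref{cor:layers}(ii), the left side of \eqref{eq:star} is at most $CqI\le CmI\le Cf(x)\le CF(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for the locational model]
The function $f_0$ depends only on the probability, for each way of cutting the $G$ core representatives by a hyperplane, that both parts are hit. There are $O(G^d)$ such cuts. By Carath\'eodory's theorem, a distribution on $O(G^d)$ subsets has the same probabilities, and it can be found in constant time. Add the outcomes $\{o,p\}$ with weights $w_p$. The total weight is at most $1+\e$. Divide all weights by $1+\e$ and put the remaining probability on the empty set. The resulting random set $Y$ has $\E\,T_x(Y)=F(x)/(1+\e)$.
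\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the first two coordinates and set the others to zero. Let $o=(1,0)$ be a certain point. For $1\le i\le L$ let $p_i=(1,2^i)$ have probability $\mu_i=2^{-3i/4}/2$. In the locational model, the $p_i$ are locations of a second node, which lies at $o$ with the remaining probability $1-\sum_i\mu_i>1/4$. We query only $x=(1,z)$ with $z\ge0$, and write $f(z)$ for $f(x)$.

Put $h(y)=\min\{y,y^{1/r}\}$. By \eqref{eq:root}, $h(y)/(2r)\le(1+y)^{1/r}-1\le h(y)$. So in both models
\[
\max_i\frac{\mu_i\,h(2^iz)}{2r}\ \le\ f(z)\ \le\ \sum_i\mu_i\,h(2^iz).
\]
Since $r\ge2$, we have $\mu_ih(2^iz)\le z^{3/4}\min\{(2^iz)^{1/4},(2^iz)^{-1/4}\}$, and these bounds sum to $O(z^{3/4})$. The term with $2^iz\in[1,2)$ is $\Omega(z^{3/4})$. Therefore
\begin{equation}\label{eq:power}
f(0)=0,\qquad f(z)=\Theta(z^{3/4})\quad\text{for }2^{-L}\le z\le1/2 .
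\end{equation}

Let $Y$ be a $(1/2,r)$-kernel of size $s$. Each of its points $(b_0,b_1,\dots)$ has $b_0,b_1\ge0$, because its value is defined for all $z\ge0$. Since $f(0)=0$, all points within one outcome of $Y$ have the same $b_0$. Consider an outcome whose smallest and largest second coordinates are $b_1'<b_1$; the other outcomes have extent zero. By \eqref{eq:root}, its extent is within a factor $2r$ of
\[
\frac{(b_1-b_1')\,z}{\max\{b_0,b_1z\}^{1-1/r}} .
\]
This is a multiple of $z$ for $z\le b_0/b_1$, and a multiple of $z^{1/r}$ for $z\ge b_0/b_1$. The breakpoint $b_0/b_1$ is determined by a single point of $Y$, so there are at most $s$ breakpoints in total.

Hence $[2^{-L},1/2]$ contains an interval $[z_0/A,z_0A]$ with no breakpoint in its interior, where $A=2^{(L-1)/(2s+2)}$. On this interval the expected extent of $Y$ is within a factor $2r$ of $uz+vz^{1/r}$, for some $u,v\ge0$. By \eqref{eq:power}, $uz+vz^{1/r}=\Theta(z^{3/4})$ there. The right endpoint gives $u\le C(z_0A)^{-1/4}$, and the left endpoint gives $v\le C(z_0/A)^{3/4-1/r}$. At $z_0$ we obtain
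\[
z_0^{3/4}\le C\bigl(uz_0+vz_0^{1/r}\bigr)\le C A^{-1/4}z_0^{3/4}.
\]
So $A\le C$, and $s=\Omega(L)$.
\end{proof}

This instance arises from annuli. Take the planar points $(0,0)$ and $(2^{i/2},0)$, with the same probabilities. The distance from $(2^{i/2},0)$ to the center $(0,z^{-1/2})$ is $z^{-1/2}(1+2^iz)^{1/2}$. For subsets of the input, $b_0=1$ holds automatically, so the query $z=0$ is not needed. Thus a random subset of these points that preserves the expected annulus width for all centers also needs $\Omega(L)$ points.

\section{Stochastic Shell Fitting}\label{sec:shell}

We prove a more general statement. A semi-algebraic set has \emph{constant complexity} if it is described by a bounded number of polynomials of bounded degree. The same term applies to a function through its graph. The bounds may depend on $\e$.

\begin{theorem}\label{thm:general}
Let $D\subseteq P^\star$ be a given nonempty semi-algebraic set of constant complexity. In $N\log^{O(1)}N$ time we can find $x\in D$ with $f(x)\le(1+\e)\inf_Df$.
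\end{theorem}

By Lemma~\ref{lm:main} it suffices to minimize $F$. The difficulty is that $F$ may still have $\Omega(N)$ terms. We replace it by $L+1$ functions, each with polylogarithmically many terms.

\topic{Step 1: A window of layers}

Write $\rho=\varphi(o)$ and $c=\lceil\log_2(2/\e^2)\rceil$. For $1\le J\le L+1$ define
\begin{align*}
F_J(x)=f_0(x)&+\sum_{j<J}\sum_{p\in Q_j}w_p\frac{|\ip x{p-o}|}{r\rho^{\,r-1}}
+\sum_{J\le j<J+c}\ \sum_{p\in Q_j}w_p|\varphi(p)-\rho|\\
&+\sum_{j\ge J+c}\ \sum_{p\in Q_j}w_p\bigl(\varphi(p)+\rho\bigr),
\end{align*}
where all sums are restricted to $1\le j\le L$. For $J>1$ we consider only those $x$ with $\rho>0$. Call $x$ \emph{$\kappa$-valid for $J$} if $J=1$, or if $\rho>0$ and $F_J(x)\le\kappa\e V_{J-1}\rho$.

\begin{lemma}\label{lm:window}
Let $x\in P^\star$.
\begin{enumerate}[(a)]
\item If $x$ is $8$-valid for $J$, then $F(x)\le(1+C\e)F_J(x)$.
\item There is a $J$ for which $x$ is $2$-valid and $F_J(x)\le(1+C\e)F(x)$.
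\end{enumerate}
\end{lemma}

\begin{proof}
For $\rho>0$ we have the identity
\begin{equation}\label{eq:lin}
\frac{|\ip x{p-o}|}{r\rho^{\,r-1}}=|\varphi(p)-\rho|\cdot\frac1r\sum_{i=0}^{r-1}\Bigl(\frac{\varphi(p)}{\rho}\Bigr)^i .
\end{equation}
The last factor is always at least $1/r$. It is $1\pm C\e$ if $|\varphi(p)-\rho|\le C\e\rho$. In the third sum of $F_J$, the quantity $\varphi(p)+\rho$ exceeds $|\varphi(p)-\rho|$ by an amount between $0$ and $2\rho$.

(a) For $J=1$ we have $F\le F_1$. For $J>1$ the remarks above give $F(x)\le rF_J(x)\le8r\e V_{J-1}\rho$. Then \eqref{eq:star} gives $|\varphi(p)-\rho|\le C\e\rho$ for all $p\in Q_j$ with $j<J$. So the last factor in \eqref{eq:lin} is $1\pm C\e$ throughout the first sum, and the claim follows.

(b) Let $J$ be the largest index such that $J=1$, or $\rho>0$ and $F(x)\le\e V_{J-1}\rho$. As in (a), the first sum of $F_J$ is within a factor $1\pm C\e$ of the corresponding part of $F$. If the third sum is nonempty, then $J\le L$, and the choice of $J$ gives $\e V_J\rho\le F(x)$. This also holds if $\rho=0$. The excess of the third sum is then at most
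\[
2\rho V_{J+c}\le2^{1-c}\rho V_J\le\e F(x).
\]
Hence $F_J(x)\le(1+C\e)F(x)$. For $J>1$ this is at most $2\e V_{J-1}\rho$.
\end{proof}

\topic{Step 2: Compressing the two sides}

The middle sum of $F_J$ has a constant number of terms. In the other two sums the weights can be moved into the vectors:
\[
w_p|\ip x{p-o}|=|\ip x{w_p(p-o)}|,\qquad w_p\varphi(p)=\varphi(w_p^{\,r}p).
\]
Build a balanced binary tree on the indices $1,\dots,L$. For each tree node, apply Corollary~\ref{cor:sums} twice to the points in its layers: once with exponent $1$ to the vectors $w_p(p-o)$, and once with exponent $1/r$ to the vectors $w_p^{\,r}p$. This takes $O(N\log^2N)$ time in total.

Every prefix or suffix of the layers is a disjoint union of $O(\log N)$ tree nodes. So for each $J$ we obtain a function $\widetilde F_J$ within a factor $1\pm\e$ of $F_J$. It is a sum of $O(\log^2N)$ nonnegative semi-algebraic terms of constant complexity. Here $f_0$ and $V_{J+c}\,\rho$ count as one term each.

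\topic{Step 3: Solving the small problems}

A sum of many radicals has high algebraic degree, so we round it before minimizing. The following lemma is proved in Appendix~\ref{app:round}.

\begin{lemma}\label{lm:round}
Let $t_1,\dots,t_k\ge0$ and $\lambda$ be functions on a set $D'\subseteq\R^d$, all semi-algebraic of constant complexity, and let $g=\sum_it_i$. There is a function $\widehat g$ with $g\le\widehat g\le(1+\e)g$ for which we can compute, in $(k+1)^{O(1)}$ time, the set of values of $\widehat g$ on $\{x\in D':\widehat g(x)\le\lambda(x)\}$ as a union of intervals. In the same time we can find a point attaining any given one of these values. The constraint $\widehat g\le\lambda$ may be omitted.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lm:round} to each $\widetilde F_J$, and call the rounded function $\widehat F_J$. For $J=1$ use $D'=D$ and no constraint. For $J>1$ use $D'=D\cap\{\rho>0\}$ and $\lambda=4\e V_{J-1}\rho$. The total time is $N\log^{O(1)}N$. Let $v$ be the smallest infimum over all $J$. Return a feasible point of value at most $(1+\e)v$.

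We have $(1-\e)F_J\le\widehat F_J\le(1+\e)^2F_J$. So every feasible point for $J$ is $8$-valid, and every $2$-valid point of $D$ is feasible. By Lemma~\ref{lm:window}(b), $v\le(1+C\e)\inf_DF$. By Lemma~\ref{lm:window}(a), a feasible point $x$ has $F(x)\le(1+C\e)\widehat F_J(x)$.

In particular, $v>0$ if $\inf_DF>0$. If $F$ has a zero in $D$, then some $\widehat F_J$ has a feasible zero. In both cases the requested point exists, and it satisfies $F(x)\le(1+C\e)\inf_DF$. Lemma~\ref{lm:main} transfers this bound to $f$.
\end{proof}

\topic{Approximation scheme for stochastic shells.} We use the linearization of \cite{AHV04}. Map $p\in\R^d$ to the vector $\widehat p$ of its monomials of degree at most $2$. For a $j$-flat $\Phi$, the function $\dist(p,\Phi)^2$ is a quadratic polynomial in $p$, so it equals $\ip{x_\Phi}{\widehat p}$ for a coefficient vector $x_\Phi$. A flat is specified by a point and an orthogonal projection matrix of rank $j$. By quantifier elimination, the set $D$ of all vectors $x_\Phi$ is therefore semi-algebraic of constant complexity, and $\Phi$ can be recovered from $x_\Phi$ in constant time. Every $x\in D$ is nonnegative on the lifted points. With $r=2$, the objective of Definition~\ref{def:shell} is $f(x_\Phi)$. Thus Theorem~\ref{thm:general} implies Theorem~\ref{thm:shell}.

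\appendix

\section{Constructing Grids and Layers}\label{app:layers}

Fix an admissible $x$, and let $\wid(S)$ be the length of the range of $\ip x\cdot$ on $S$. For finite sets $S\subseteq S'$ for which $x$ is admissible,
\begin{equation}\label{eq:transfer}
\wid(S')\le K\,\wid(S)\quad\Longrightarrow\quad T(S')\le rK\,T(S).
\end{equation}
This is trivial if $r=1$ or $\wid(S)=0$. Otherwise it follows from \eqref{eq:root}, since the maximum over $S'$ is at least the maximum over $S$.

\paragraph{Frames.} We use the greedy bounding box of \cite{BH01,AHV04}. Given a nonempty finite multiset $S$, choose any $v_0\in S$. Then repeatedly choose $v_i\in S$ farthest from the affine hull of $v_0,\dots,v_{i-1}$, until this hull contains $S$. The result $\Delta=\{v_0,\dots,v_k\}$, with $k\le d$, is a \emph{frame} of $S$. It is found in $O(|S|)$ time. Put
\[
B(\Delta)=\Bigl\{v_0+\sum_{i=1}^k\lambda_i(v_i-v_0):|\lambda_i|\le2^d\Bigr\}.
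\]
Then $S\subseteq B(\Delta)$. Indeed, in the Gram--Schmidt basis of the vectors $v_i-v_0$, no point of $S-v_0$ has an $i$-th coordinate larger in absolute value than that of $v_i-v_0$. So $|\lambda_i|\le1+\sum_{j>i}|\lambda_j|$, which gives $|\lambda_i|\le2^{k-i}$. Clearly $\wid(B(\Delta))\le C\,\wid(\Delta)$.

\begin{proof}[Proof of Lemma~\ref{lm:grid}]
Let $\Delta$ be a frame of $S$ and put $\delta=(\e/2r)^r$. Divide $B(\Delta)$ into $O(\delta^{-d})$ cells of side $\delta/d$ in the coordinates $\lambda_i$. Map the points of each cell to one of them. Let $[a,b]$ be the range of $\ip x\cdot$ on $S$. Two points $p,p'$ in the same cell satisfy $|\ip x{p-p'}|\le\delta(b-a)$. This suffices if $r=1$ or $a=b$, so assume otherwise.

If $a\le b/2$, then $|\varphi(p)-\varphi(p')|\le(\delta b)^{1/r}$, while $T(S)\ge b^{1/r}/(2r)$ by \eqref{eq:root}. If $a>b/2$, then \eqref{eq:root} gives $|\varphi(p)-\varphi(p')|\le\delta(b-a)/(b/2)^{1-1/r}\le2r\delta\,T(S)$. In both cases the difference is at most $2r\delta^{1/r}T(S)=\e T(S)$.
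\end{proof}

We also need a theorem of Matou\v{s}ek \cite{Mat95}. For fixed $d$ and $\gamma>0$, and a multiset $S$ in $\R^d$, one can compute deterministically in $O(|S|)$ time a \emph{$\gamma$-approximation} of constant size. This is a submultiset $A$ such that, for every closed halfspace and every (possibly lower-dimensional) parallelotope, the fractions of $A$ and of $S$ that it contains differ by at most $\gamma$.

\begin{proof}[Proof of Lemma~\ref{lm:layers}]
Suppose that $P_1,\dots,P_{j-1}$ have been removed, and let $M=M_j>0$ be the remaining weight. Call a remaining point \emph{active} if $\mu_p\ge M/(32N)$, and let $R$ be the set of active points. The inactive points weigh at most $M/32$.

Put $u=M/(32|R|)$, and form a multiset $S$ with $\lfloor\mu_p/u\rfloor$ copies of each $p\in R$. Then $|S|\le32|R|$ and $u|S|\ge15M/16$. So a region containing a fraction $y$ of $S$ contains active points of weight at least $15yM/16$.

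Compute a $\gamma$-approximation $A$ of $S$ with $\gamma=1/(32(d+1))$. Repeat each of its elements $16(d+1)$ times, so that $|A|=16(d+1)k$ for an integer $k$. Remove $2k$ frames from $A$ one after another, each being a frame of what is left at that time. The rest $A'$ contains at least $7/8$ of $A$. Let $\Delta'$ be a frame of $A'$, and define
\[
P_j=R\cap B(\Delta').
\]
Then $\mu(P_j)\ge(7/8-\gamma)\cdot15M/16>M/2$, which proves (a).

For (b), let $a$ and $b$ be the $k$-th smallest and the $k$-th largest values of $\ip x\cdot$ on $A$. Fewer than $2k$ elements of $A$ have values outside $[a,b]$. So one of the removed frames, say $\Delta$, has all its values in $[a,b]$. We have $\Delta'\subseteq A'\subseteq B(\Delta)$. Hence $B(\Delta')$ meets $B(\Delta)$, and $\wid(B(\Delta'))\le C\,\wid(\Delta')\le C\,\wid(\Delta)$. It follows that $\wid(P_j\cup\Delta)\le C\,\wid(\Delta)$. By \eqref{eq:transfer},
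\[
T(P_j)\le T(P_j\cup\Delta)\le C\,T(\Delta)\le C\,(b^{1/r}-a^{1/r}).
\]
Each of the halfspaces $\ip x\cdot\le a$ and $\ip x\cdot\ge b$ contains at least a fraction $2\gamma$ of $A$, hence a fraction $\gamma$ of $S$, and hence weight at least $\gamma M/2$. So the interval $(a^{1/r},b^{1/r})$ satisfies (b).

For the running time, sort the points by weight; they become active in this order. One step takes $O(|R|)$ time. While a point $p$ is active we have $\mu_p\le M\le32N\mu_p$, and $M$ at least halves in each step. So each point is active in $O(\log N)$ steps.
\end{proof}

\section{Proof of Lemma~\ref{lm:round}}\label{app:round}

We use cylindrical algebraic decomposition \cite{BPR06}. Given $n$ semi-algebraic sets of constant complexity in a fixed dimension, it computes in $n^{O(1)}$ time a partition of space into cells such that each set is a union of cells. The projection of each cell to the first coordinate is a point or an open interval. A point of a cell with a prescribed first coordinate can be found in the same time.

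For $x\in D'$ let $i_0$ be the first index that maximizes $t_i(x)$. Round each $t_i(x)$ up to an integer multiple of $\e t_{i_0}(x)/k$, leaving it at $0$ if $t_{i_0}(x)=0$. Let $\widehat g(x)$ be the sum of the rounded terms. Then $g\le\widehat g\le g+\e t_{i_0}\le(1+\e)g$. Moreover, $\widehat g(x)=h\e t_{i_0}(x)/k$ for an integer $0\le h\le k\lceil k/\e\rceil$.

In the space of pairs $(y,x)$, consider the set defined by $x\in D'$, and its subsets defined by
\[
t_i\le t_{i'},\qquad t_i\le h\e t_{i'}/k,\qquad y=h\e t_{i'}/k,\qquad y\le\lambda,
\]
for all $i,i'$ and all $h$ in the above range. These are polynomially many sets, each of constant complexity by quantifier elimination. Compute a cylindrical decomposition for them, with $y$ as the first coordinate.

On each cell over $D'$, the first two families determine $i_0$ and all the rounding multipliers. So $\{(y,x):x\in D',\ y=\widehat g(x)\le\lambda(x)\}$ is a union of cells, which we can identify. Their projections to the $y$-axis give the required set of values, and a point with a prescribed value is found in the corresponding cell. To omit the constraint, drop the set $y\le\lambda$. \qed

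\end{document}
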